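\documentclass[11pt,reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\operatorname{\mathbf{P}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title[Push-the-laggard up to a polylogarithmic error]
{Push-the-Laggard is Optimal up to a Polylogarithmic Error}
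\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Aldous' `Up the River' problem, a unit drift is shared among $K$ Brownian
particles that start at $1$ and are killed at $0$. Tang and Tsai showed that
pushing the lowest particle saves $\frac{4}{\sqrt\pi}\sqrt K$ particles, and
is optimal, up to an error $K^{47/96+o(1)}$. We prove that this strategy is
optimal up to $O(\log^3K)$ particles, although it is not exactly optimal for
any $K\ge2$. The maximal expected number of survivors is
$\frac{4}{\sqrt\pi}K^{1/2}-c_\star K^{3/14}+O(\log^3K)$, where $c_\star>0$
is given by the maximum of a fractional Brownian motion minus a parabola.
We also obtain a central limit theorem for the number of survivors and the
limit law of the last absorption time. The main tool is a coupling, valid for
every strategy, of the particle system with one fixed Gaussian process.
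\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following control problem of Aldous \cite{Al}.
Let $B_1,\dots,B_K$ be independent standard Brownian motions with respect to
some filtration. A \emph{strategy} is a progressively measurable
$[0,1]^K$-valued process $\phi$ with $\sum_i\phi_i(t)\le1$. It drives the
particles
\begin{equation}\label{eq:X}
 X_i(t)=1+B_i(t\wedge\tau_i)+\int_0^{t\wedge\tau_i}\phi_i(s)\,ds,
 \qquad \tau_i:=\inf\{t:X_i(t)=0\}.
\end{equation}
With $N(t):=\#\{i:X_i(t)>0\}$, the aim is to make the number $N(\infty)$ of
particles that are never absorbed as large as possible. The
\textbf{push-the-laggard strategy} gives the whole drift to the particle at
\[
 Z(t):=\min\{X_i(t):X_i(t)>0\},\qquad \min\emptyset:=\infty.
\]
By Girsanov's theorem the resulting Markov process is unique in law, however
ties are broken.

Tang and Tsai \cite[Theorem 1.2]{TT} proved Aldous' conjecture that this
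strategy is optimal to leading order. They showed that, outside an event of
superpolynomially small probability, every strategy satisfies
$K^{-1/2}N(\infty)\le\frac4{\sqrt\pi}+K^{-\gamma}$ for $\gamma<\frac14$,
while push-the-laggard satisfies
\begin{equation}\label{eq:TT}
 \big|K^{-1/2}N(\infty)-\tfrac4{\sqrt\pi}\big|\le K^{-\gamma}
\end{equation}
for $\gamma<\frac1{96}$. This leaves room for another strategy to save about
$K^{47/96}$ more particles. We reduce that number to $O(\log^3K)$.

The fluctuations of $N(\infty)$ are much larger than $\log^3K$, so the
benchmark has to be random. Put
\[
 f(t):=\sqrt{2/\pi}\,\big(t^{-1/2}+2t^{1/2}\big),
\]
which has its minimum $\frac4{\sqrt\pi}$ at $t=\frac12$. Let $G$ be the
continuous centered Gaussian process with
\begin{equation}\label{eq:G}
 \Ex G(t)G(t')=f(t')-2\sqrt{2/\pi}\,\sqrt{t'-t},\qquad 0<t\le t'
\end{equation}
(it is constructed in Section~\ref{sect:gauss}), and define
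\begin{equation}\label{eq:Xi}
 \cX_K(t):=K^{1/2}f(t)+K^{1/4}G(t),\qquad
 \Xi_K:=\min_{t\in[1/4,1]}\cX_K(t).
\end{equation}
Our main result says that no strategy does appreciably better than $\Xi_K$,
and that push-the-laggard does as well.

\begin{theorem}\label{thm:main}
For each $n<\infty$ there is $C=C(n)<\infty$ with the following property.
For every $K\ge2$ and every strategy, a copy of $\Xi_K$ can be defined on an
extension of the probability space so that:
\begin{enumerate}
\item whatever the strategy,
\[
 \Pr\big(N(\infty)\le\Xi_K+C\log^3K\big)\ge1-CK^{-n};
\]
\item under the push-the-laggard strategy,
\[
 \Pr\big(|N(\infty)-\Xi_K|\le C\log^3K\big)\ge1-CK^{-n}.
\]
\end{enumerate}
\end{theorem}

The asymptotics of $N(\infty)$ can now be read off from those of $\Xi_K$.
Write $E^{\rm opt}_K$ for the supremum of $\Ex N(\infty)$ over all
strategies, and $E^{\rm lag}_K$ for its value under push-the-laggard. Let
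$\cB$ be two-sided fractional Brownian motion of Hurst index $\frac14$, with
$\cB(0)=0$ and $\Ex(\cB(v)-\cB(v'))^2=|v-v'|^{1/2}$, and set
\[
 c_\star:=2^{9/7}\pi^{-3/14}\,\Ex\max_{v\in\bbR}\big(\cB(v)-v^2\big)
 \in(0,\infty).
\]

\begin{theorem}\label{thm:asy}
The following hold as $K\to\infty$.
\begin{enumerate}
\item Both $E^{\rm opt}_K$ and $E^{\rm lag}_K$ equal
\[
 \tfrac4{\sqrt\pi}K^{1/2}-c_\star K^{3/14}+O(\log^3K).
\]
\item Under push-the-laggard,
$K^{-1/4}\big(N(\infty)-\frac4{\sqrt\pi}K^{1/2}\big)$ converges in law to a
centered Gaussian variable of variance $\frac4{\sqrt\pi}$.
\item Under push-the-laggard, the time $\tau_\star$ of the last absorption
satisfies
\[
 \frac{\tau_\star-K/2}{(2\pi)^{1/7}K^{6/7}}
 \ \Longrightarrow\
 \operatorname*{argmax}_{v\in\bbR}\big(\cB(v)-v^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $|\Xi_K-\frac4{\sqrt\pi}K^{1/2}|\le K^{1/4}\max_{[1/4,1]}|G|$,
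Theorem~\ref{thm:main}(b) gives \eqref{eq:TT} for all $\gamma<\frac14$.
By Theorem~\ref{thm:asy}(b), this range cannot be enlarged.
\end{remark}

One may ask whether push-the-laggard is simply the optimal strategy. It is
not.

\begin{theorem}\label{thm:regret}
There is $C<\infty$ such that $0<E^{\rm opt}_K-E^{\rm lag}_K\le C\log^3K$
for all $K\ge2$.
\end{theorem}

\begin{remark}
We do not claim that the power of the logarithm is sharp. In particular, we
leave open whether $E^{\rm opt}_K-E^{\rm lag}_K$ stays bounded.
\end{remark}

Let us explain informally where $\Xi_K$ and the exponent $\frac3{14}$ come
from. For any strategy, It\^o's formula gives $N(t)=m(t)+M(t)-D(t)$. Here
$m(t)\approx K^{1/2}f(t/K)$ is deterministic, $M(t)$ is a stochastic
integral, and the \emph{deficit} $D(t)\ge0$ is the price of applying the
drift away from the origin. As $N$ is nonincreasing,
$N(\infty)\le\min_t(m+M)(t)$. A strategy can influence the law of $M$.
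We show, however, that $M(t)$ stays within about $\sqrt{1+D(t)}$ of
$K^{1/4}G(t/K)$, up to logarithms, so this influence costs more than it
gains. Under push-the-laggard the deficit is polylogarithmic whenever a
particle is absorbed, so the minimum is nearly attained. Finally, at
$t=K(\frac12+h)$ the mean exceeds its minimum by about $K^{1/2}h^2$, and the
noise has changed by about $K^{1/4}|h|^{1/4}$. The two balance at
$|h|=K^{-1/7}$, where both equal $K^{3/14}$.

The use of sums of space-time harmonic functions to bound $\Ex N(\infty)$
goes back to Aldous \cite{Al}. The integral identities of
Section~\ref{sect:int}, and the idea of bounding the laggard from below by
comparison with a stationary Atlas model, are taken from \cite{TT}. For
$K=2$, McKean and Shepp \cite{MS} proved that push-the-laggard maximizes the
probability that both particles survive, and observed that the answer changes
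for the expected number of survivors. The strict inequality in
Theorem~\ref{thm:regret} is a simple extension of that observation. A variant
with default contagion is studied in \cite{BGTZ}, at the level of orders of
magnitude. For the Atlas model without absorption, Dembo and Tsai \cite{DT}
showed that the laggard in equilibrium scales to fractional Brownian motion
of index $\frac14$. See \cite{BBR} for other stationary profiles, and
\cite{AB,CDSS} for hydrodynamic limits out of equilibrium. We know of no
earlier improvement of \eqref{eq:TT}. The new ingredients here are the
coupling of Proposition~\ref{prop:couple}, whose error is controlled by the
deficit, and the bound on the deficit in Proposition~\ref{prop:last}.

\subsection*{Outline}
Section~\ref{sect:int} contains the integral identities, with Bernstein-type
bounds on their remainders. The Gaussian coupling is built in
Section~\ref{sect:gauss}. Theorems~\ref{thm:main}, \ref{thm:asy} and
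\ref{thm:regret} are proved in Sections~\ref{sect:main}, \ref{sect:asy} and
\ref{sect:regret}.

\section{Integral Identities}\label{sect:int}

Throughout, $L:=\log K$, and $K$ is large except in
Section~\ref{sect:regret}. An estimate holds \emph{with high probability}
(w.h.p.) if, for each $n$, the constants $c,C\in(0,\infty)$ in it can be
chosen, depending only on $n$, so that it fails with probability at most
$CK^{-n}$. Polynomially many such estimates then hold simultaneously w.h.p.
We write $a\asymp b$ for $cb\le a\le Cb$. Space and time are not rescaled.

Let $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/2t}$ and
$q_t(y,x):=p_t(y-x)+p_t(y+x)$. A Brownian motion started at $y$ and absorbed
at $0$ lies above $x\ge0$ at time $t$ with probability
\[
 \Psi_t(y,x):=\int_0^yq_t(w,x)\,dw=\int_{x-y}^{x+y}p_t(w)\,dw.
\]
Put $\Psi_t(y):=\Psi_t(y,0)$. With the convention
$p_\rho(\infty)=q_\rho(\infty,x)=0$, define
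\[
 d_\rho(y):=2p_\rho(0)-2p_\rho(y),\qquad
 \Gamma_\rho(x,y):=d_\rho(x)+q_\rho(y,x)-q_\rho(y,0).
\]

\begin{lemma}\label{lem:ker}
For $\rho>0$, $x,z\in[0,\infty)$ and $y\in[0,\infty]$,
\begin{gather}
 d_\rho(y)\asymp\rho^{-3/2}(y^2\wedge\rho),\qquad
 \Gamma_\rho(x,y)\asymp(1\wedge x^2/\rho)\,d_\rho(y),\label{eq:ker1}\\
 0\le\Gamma_\rho(x,y)\le2\big(d_\rho(x)\wedge d_\rho(y)\big),\qquad
 \Gamma_\rho(x,y)\le\Gamma_\rho(z,z)\ \text{ if }x,y\le z,\label{eq:ker2}\\
 \int_0^\infty d_\rho(z)\,d\rho=\int_0^\infty\Gamma_\rho(z,z)\,d\rho=2z.
 \label{eq:ker3}
\end{gather}
\end{lemma}

\begin{proof}
The statements about $d_\rho$ are elementary, and they cover $y=\infty$. For
$y<\infty$ we have
\[
 d_\rho(y)=\frac1\pi\int_\bbR(1-\cos\xi y)e^{-\rho\xi^2/2}d\xi,\qquad
 \Gamma_\rho(x,y)=\frac1\pi\int_\bbR(1-\cos\xi x)(1-\cos\xi y)
 e^{-\rho\xi^2/2}d\xi,
\]
which gives the first part of \eqref{eq:ker2}. For \eqref{eq:ker1} take
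$\rho=1$ by scaling. The upper bound follows from
$1-\cos\xi x\le2(1+\xi^2)(1\wedge x^2)$. For the lower bound, note that
$\{\xi\in[0,1]:1-\cos\xi x<\delta(1\wedge x^2)\}$ has measure at most
$C\sqrt\delta$, and choose $\delta$ so that this is at most $\frac13$.
Next, $\Gamma_\rho(z,z)=2d_\rho(z)-\frac12d_\rho(2z)$. This gives
\eqref{eq:ker3}, and its $z$-derivative is
$4z\rho^{-1}(p_\rho(z)-p_\rho(2z))\ge0$. The second part of \eqref{eq:ker2}
now follows from $\Gamma_\rho(x,y)^2\le\Gamma_\rho(x,x)\Gamma_\rho(y,y)$.
\end{proof}

We compare the counting functions
\[
 N(t,x):=\#\{i:X_i(t)>x\},\qquad U(t,x):=N(t)-N(t,x)
\]
with the profile obtained by formally applying the whole drift at the origin:
\[
 m(t,x):=K\Psi_t(1,x)+\int_0^t2p_\rho(x)\,d\rho,\qquad m(t):=m(t,0),\qquad
 V(t,x):=m(t)-m(t,x).
\]
If $\overline\Phi$ denotes the standard Gaussian tail, its density is
\[
 u(t,x):=\partial_xV(t,x)
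 =K\big(p_t(x-1)-p_t(x+1)\big)+4\overline\Phi(x/\sqrt t).
\]
We also put $a(t):=t^{-3/2}(K-2t)_+$. This function is nonincreasing, and
\begin{equation}\label{eq:fprime}
 \tfrac{d}{dt}\,K^{1/2}f(t/K)=-(2\pi)^{-1/2}a(t),\qquad t\le K/2.
\end{equation}

\begin{lemma}\label{lem:prof}
Let $1\le t\le K$.
\begin{enumerate}
\item $m(t)\asymp K\Psi_t(1)\asymp m(t,\sqrt t)\asymp K/\sqrt t$. Moreover
$u(t,x)\ge c$ if $x\le2\sqrt t$, and $u(t,x)\le C$ if $t\ge K/8$.
\item If $t\ge16$ and $x\ge\sqrt t/2$, then
$-\partial_x\log m(t,x)\ge1/(4\sqrt t)$.
\item If $t\ge K^{2/3}$, then $|m(t)-K^{1/2}f(t/K)|\le C$ and
$V(t,x)\le2x+a(t)x^2+C$.
\item If $x\le\sqrt t$, then $V(t,x)\ge2x+x^2t^{-3/2}(cK-Ct)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the formulas. Part (b) follows from
\[
 u(t,x)=K\int_{x-1}^{x+1}\frac wt\,p_t(w)\,dw
 +\int_0^t\frac x\rho\,2p_\rho(x)\,d\rho\ge\frac{x-1}t\,m(t,x).
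\]
For (c), replacing $K\Psi_t(1,x)$ by $2Kp_t(x)$ changes $m(t,x)$ by at most
$CKt^{-3/2}\le C$. After this replacement the total mass is
$K^{1/2}f(t/K)$, and the density at $x=y\sqrt t$ is
$2(K/t)yp_1(y)+4\overline\Phi(y)$. The latter is at most $2+a(t)x$, because
$yp_1(y)+\overline\Phi(y)$ decreases from $\frac12$. For (d), integrate the
bounds $4\overline\Phi(y)\ge2-Cy$ and
$p_t(x-1)(1-e^{-2x/t})\ge ct^{-3/2}x$, the latter valid for $x\le\sqrt t$.
\end{proof}

A strategy enters our identities through the probability measures
\[
 \pi_s:=\sum_{i:\tau_i>s}\phi_i(s)\delta_{X_i(s)}
 +\Big(1-\sum_{i:\tau_i>s}\phi_i(s)\Big)\delta_\infty
\]
on $(0,\infty]$, in which unused drift is placed at infinity. Define
\begin{gather*}
 D(t):=\int_0^t\langle\pi_s,d_{t-s}\rangle\,ds,\qquad
 \Delta(t,x):=\int_0^t\langle\pi_s,\Gamma_{t-s}(x,\cdot)\rangle\,ds,\\
 \Theta(t,x):=\int_0^t\big\langle\pi_s,
 |q_{t-s}(\cdot,x)-q_{t-s}(0,x)|\big\rangle\,ds,\qquad
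 M(t):=\sum_i\int_0^{t\wedge\tau_i}2p_{t-s}(X_i(s))\,dB_i(s).
\end{gather*}

\begin{proposition}\label{prop:int}
Fix a strategy, $1\le t'\le t\le K$ and $x\ge0$. Almost surely,
\begin{equation}\label{eq:id}
 N(t)=m(t)+M(t)-D(t).
\end{equation}
Moreover, w.h.p.,
\begin{align}
 |M(t)|&\le C\sqrt{Lm(t)},\label{eq:cM}\\
 |U(t,x)-V(t,x)+\Delta(t,x)|&\le C\big(\sqrt{LV(t,x)}+L\big),\label{eq:cU}\\
 |N(t,x)-m(t,x)|&\le C\big(\Theta(t,x)+\sqrt{Lm(t,x)}+L\big),\label{eq:cN}\\
 |M(t)-M(t')|&\le C\big(\sqrt{L(m(t')-m(t))_+}+\sqrt L\,(t-t')^{1/4}+L\big).
 \label{eq:cI}
\end{align}
\end{proposition}

\begin{proof}
Consider one of the one-particle events $\{X(t)>x\}$, $\{0<X(t)\le x\}$ and
$\{t'<\tau\le t\}$, and let $Y$ be the number of particles realizing it. Let
$h(s,y)$ be its probability for a driftless absorbed particle that is alive
at $y$ at time $s$, and put
$\eta_i(s):=h(s\wedge\tau_i,X_i(s))\in[0,1]$. By Girsanov's theorem, almost
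surely $\tau_i\notin\{t',t\}$ and no living particle sits at $x$ at time $t$.
So $\eta_i$ is continuous on $[0,t]$ and $\sum_i\eta_i(t)=Y$. Before $\tau_i$
we have $d\eta_i=\partial_yh\,(dB_i+\phi_i\,ds)$. Hence
\begin{equation}\label{eq:ito}
 Y=Kh(0,1)+\int_0^t\langle\pi_s,\partial_yh(s,\cdot)\rangle\,ds+\mathcal N,
 \qquad
 \mathcal N:=\sum_i\int_0^{t\wedge\tau_i}\partial_yh(s,X_i(s))\,dB_i(s).
\end{equation}
Let $b:=\int_0^t\langle\pi_s,|\partial_yh(s,\cdot)|\rangle ds$ and
$\Sigma:=Kh(0,1)+b\le CK$. We claim that w.h.p.
\begin{equation}\label{eq:bern}
 |\mathcal N|\le C\big(\sqrt{L\Sigma}+L\big).
\end{equation}
Since the $B_i$ are independent, for $|\lambda|\le\frac12$ the process
\[
 \mathcal E(s):=\prod_i(1+\lambda\eta_i(s))
 \exp\Big(-\int_0^{s\wedge\tau_i}
 \frac{\lambda\,\partial_yh\;\phi_i}{1+\lambda\eta_i}\,ds'\Big)
\]
is a positive local martingale. Using $w-w^2\le\log(1+w)\le w$ for
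$|w|\le\frac12$, and $|\lambda/(1+\lambda\eta_i)-\lambda|\le2\lambda^2$, we
get $\log(\mathcal E(t)/\mathcal E(0))\ge\lambda\mathcal N-\lambda^2(Y+2b)$.
Also $Y+2b\le3\Sigma+|\mathcal N|$. Apply Markov's inequality for $\pm\lambda$,
where $\lambda=2^{-j}$ and $1\le j\le2L$. It shows that w.h.p.\
$|\mathcal N|\le6\lambda\Sigma+CL/\lambda$ for all these $\lambda$. The best
choice gives \eqref{eq:bern}.

For the first event, $\partial_yh=q_{t-s}(y,x)\ge0$. If $x=0$, then
\eqref{eq:ito} is \eqref{eq:id}, and $\Sigma\le m(t)$ gives \eqref{eq:cM}.
For general $x$, both $Y-\mathcal N$ and $\Sigma$ are within $\Theta(t,x)$ of
$m(t,x)$, which gives \eqref{eq:cN}.

For the second event, $\partial_yh=d_{t-s}(x)-\Gamma_{t-s}(x,y)$. Thus
$Y-\mathcal N=V(t,x)-\Delta(t,x)$. By \eqref{eq:ker2} we have
$|\partial_yh|\le d_{t-s}(x)$, so $\Sigma\le V(t,x)$. This gives
\eqref{eq:cU}.

For the third event, $\partial_yh=2p_{t'-s}(y)\ind_{s<t'}-2p_{t-s}(y)$, so
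$\mathcal N=M(t')-M(t)$. The Fourier representation shows that
$|p_\rho(y)-p_{\rho'}(y)|$ is largest at $y=0$, whence $b\le C\sqrt{t-t'}$.
Since $Kh(0,1)\le m(t')-m(t)+C\sqrt{t-t'}$, we obtain \eqref{eq:cI}.
\end{proof}

\section{The Gaussian Coupling}\label{sect:gauss}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:couple}
For any strategy, a copy of $G$ can be defined on an extension of the
probability space so that w.h.p., for all integers $t\in[K/4,K]$,
\[
 \big|N(t)+D(t)-\cX_K(t/K)\big|\le CL^{3/2}\sqrt{1+D(t)}.
\]
\end{proposition}

We begin with a deterministic estimate. It says that a strategy cannot
distort the profile before time $t$ without paying for it in $D(t)$. Put
$k(y):=K^{-2}ye^{-y^2/4K}$, so that $\int_0^\infty k=2/K$.

\begin{lemma}\label{lem:det}
For any strategy and $1\le t\le K$,
\begin{align}
 \int_1^t\Big(r^{-3/2}\Delta(t-r,\sqrt r)^2+K^{-1}r^{-1/2}D(t-r)^2\Big)dr
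 &\le CL^2(1+D(t)),\label{eq:det1}\\
 \int_0^t\int_{\sqrt s}^\infty k(y)\Theta(s,y)\,dy\,ds&\le CD(t).
 \label{eq:det2}
\end{align}
\end{lemma}

\begin{proof}
Let $w(R):=\langle\pi_{t-R},d_R\rangle$ for $R\le t$ and $w(R):=0$ otherwise,
so that $D(t)=\int w$. For $\rho\le R\le t$, \eqref{eq:ker1} gives
\[
 \langle\pi_{t-R},d_\rho\rangle
 \le C\rho^{-1/2}\langle\pi_{t-R},1\wedge y^2/\rho\rangle^{1/2}
 \le C\rho^{-1}R^{3/4}w(R)^{1/2}.
\]
Use this with $R=r+\rho$ in the integrals defining $D(t-r)$ and
$\Delta(t-r,\sqrt r)$, where $\rho$ is the time argument of the kernel. The
range $\rho\le1$ contributes at most $C$. For $\Delta$, \eqref{eq:ker1}
provides the extra factor $1\wedge r/\rho\le2(r/R)^{3/4}$. The Cauchy--Schwarz
inequality for the measure $d\rho/\rho$ on $[1,K]$ yields
\begin{align*}
 \Delta(t-r,\sqrt r)^2&\le C+CLr^{3/2}\int_1^Kw(r+\rho)\frac{d\rho}\rho,\\
 D(t-r)^2&\le C+CL\int_1^K(r+\rho)^{3/2}w(r+\rho)\frac{d\rho}\rho.
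\end{align*}
Now \eqref{eq:det1} follows by integrating in $r$. For the second term we use
$\int_0^{R-1}r^{-1/2}(R-r)^{-1}dr\le CLR^{-1/2}$ and $R\le K$.

By \eqref{eq:ker1},
$D(t)\ge cK^{-3/2}\int_0^t\langle\pi_{s'},z^2\wedge K\rangle ds'$. So for
\eqref{eq:det2} it suffices to show, for each $s'<t$ and $z\in(0,\infty]$,
\begin{equation}\label{eq:det3}
 \int_{s'}^t\int_{\sqrt s}^\infty k(y)\,|q_{s-s'}(z,y)-q_{s-s'}(0,y)|\,dy\,ds
 \le CK^{-3/2}(z^2\wedge K).
\end{equation}
If $y\ge2z$, the difference of kernels is at most $Cz^2y^{-3}\le C/y$,
because $|p_\rho''(x)|\le C|x|^{-3}$. These $y$ therefore contribute at most
$CK^{-2}(z^2\wedge K)s^{-1/2}$ to the inner integral. If $y<2z$, the
difference is at most $C(s-s')^{-1/2}$, and
$\int_0^{2z}k\le CK^{-2}(z^2\wedge K)$. Integrating in $s$ gives
\eqref{eq:det3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
\emph{Step 1: construction of a white noise.}
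At a time $s$ with $N(s)\ge1$, cut $\bbR_+$ into $N(s)$ consecutive intervals,
each of mass $m(s)/N(s)$ for the measure $u(s,x)dx$. Assign them in increasing
order to the living particles, breaking ties by label. If particle $i$
receives the interval $I$, put
\[
 e^i_s:=\ind_I\sqrt{u(s,\cdot)N(s)/m(s)},\qquad
 T_s(x):=X_i(s)\ \text{ for }x\in I.
\]
Put $e^i_s:=0$ if particle $i$ is dead. The nonzero $e^i_s$ are orthonormal in
$L^2(\bbR_+)$; let $\Pi_s$ be the projection onto their span. Take an
independent cylindrical Brownian motion $\cW'$ on $L^2(\bbR_+)$, and set
\[
 \cW_t(\psi):=\sum_i\int_0^t\langle\psi,e^i_s\rangle\,dB_i(s)
 +\int_0^t\langle(1-\Pi_s)\psi,d\cW'_s\rangle.
\]
By L\'evy's characterization, $\cW$ is again a cylindrical Brownian motion.
Therefore
\[
 G_K(t):=\int_0^t\big\langle2p_{t-s}\sqrt{u(s,\cdot)},\,d\cW_s\big\rangle
\]
is a centered Gaussian process whose law does not depend on the strategy.

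Fix an integer $t\in[K/4,K]$. In Steps 2--4 we show that w.h.p.
\begin{equation}\label{eq:MG}
 |M(t)-G_K(t)|\le CL^{3/2}\sqrt{1+D(t)}.
\end{equation}

\emph{Step 2: reduction to a quadratic variation.}
The part of $G_K(t)$ coming from $s\in[t-1,t]$ has bounded variance. The
corresponding part of $M(t)$ is $N(t)-\sum_i\Psi_1(X_i(t-1))+O(1)$, by
It\^o's formula. Particles above $C\sqrt L$ at time $t-1$ have
$\Psi_1\ge1-1/K$, and w.h.p.\ they all survive to time $t$. By \eqref{eq:cU},
w.h.p.\ there are at most $CL$ other living particles. So both parts are
$O(L)$ w.h.p.

Write $r:=t-s$ and $g:=2p_r$. The rest of $M(t)-G_K(t)$ is the terminal value
of a continuous martingale with quadratic variation
\[
 Q:=\int_0^{t-1}\cC(s)\,ds,\qquad
 \cC(s):=\Big\|\sum_ig(X_i(s))e^i_s-g\sqrt{u(s,\cdot)}\Big\|_{L^2}^2
 \le\frac{CK}r.
\]
By the exponential martingale inequality and a union bound over dyadic values
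of $Q$, this terminal value is w.h.p.\ at most $C\sqrt{L(1+Q)}$ in modulus.
Thus \eqref{eq:MG} follows once we show that w.h.p.
\begin{equation}\label{eq:Q}
 Q\le CL^2(1+D(t)).
\end{equation}

Times $s\le16$ contribute $O(1)$ to $Q$. By Fubini's theorem and Markov's
inequality, w.h.p.\ the set of $s\in[16,K]$ at which \eqref{eq:cM} fails, and
the set of $(s,y)\in[16,K]\times[0,K]$ at which \eqref{eq:cU} or \eqref{eq:cN}
fails, have Lebesgue measure at most $1/K$. Both $\cC(s)$ and the last
integrand in \eqref{eq:transport} below are at most $CK$, so these sets
contribute $O(1)$ to $Q$. The same is true of the range $y>K$ in
\eqref{eq:transport}, by the Gaussian decay of $g'$. We may therefore use
\eqref{eq:cM}--\eqref{eq:cN} at all $s$ and $y$.

\emph{Step 3: a transport inequality.}
Fix $s\in[16,t-1]$ and drop it from the notation, so that $N=N(s)$, $m=m(s)$,
$V(y)=V(s,y)$ and so on. Since $m-D(s)\ge K\Psi_s(1)\ge cm$, \eqref{eq:id}
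and \eqref{eq:cM} give
\begin{equation}\label{eq:eps}
 N\asymp m,\qquad \e^2m^2\le C\big(Lm+D(s)^2\big),
 \qquad\text{where }\e:=|N/m-1|.
\end{equation}
We have $\sum_ig(X_i)e^i=\sqrt{N/m}\,(g\circ T)\sqrt u$, and hence
\begin{equation}\label{eq:Csplit}
 \cC(s)\le2\e^2\int g^2u\,dx+C\int\big(g(T(x))-g(x)\big)^2u(x)\,dx.
\end{equation}
Let
\[
 E(y):=\frac mNU(y)-V(y),\qquad
 \omega(y):=\sup\big\{|g(y)-g(x)|:\ |V(x)-V(y)|\le|E(y)|\big\}.
\]
As $g$ is monotone on $\bbR_+$, the square $(g(T(x))-g(x))^2$ is the integral
of $2|g'(y)||g(y)-g(x)|$ over $y$ between $x$ and $T(x)$. Up to null sets, $y$
lies between $x$ and $T(x)$ exactly when $V(x)$ lies between $V(y)$ and
$V(y)+E(y)$. The set of such $x$ has mass $|E(y)|$ for $u\,dx$. Therefore
\begin{equation}\label{eq:transport}
 \int\big(g(T(x))-g(x)\big)^2u(x)\,dx
 \le2\int_0^\infty|g'(y)|\,|E(y)|\,\omega(y)\,dy.
\end{equation}

\emph{Step 4: proof of \eqref{eq:Q}.}
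We use $\|g\|_\infty\le Cr^{-1/2}$, $\|g'\|_\infty\le C/r$ and
$\int_0^\infty y^j|g'(y)|dy\le C_jr^{(j-1)/2}$. Note also the following
dichotomy. If $s\ge t/2$, then $u\le C$, $V(y)\le Cy$ and $m\asymp\sqrt K$.
If $s<t/2$, then $r\asymp K$, $V\le m$ and $m\ge c\sqrt K$. In both cases,
\begin{equation}\label{eq:dich}
 \int g^2u+\frac1r\int|g'|V^2+\frac mK\le\frac{Cm^2}{K\sqrt r},\qquad
 \frac1r\int|g'|V\le\frac Cr+\frac{Cm}{K\sqrt r}.
\end{equation}

Consider first $y\le\sqrt s$. We claim that $\omega(y)\le C|E(y)|/r$. If
$|E(y)|\le V(2\sqrt s)-V(\sqrt s)$, this holds because $u\ge c$ on
$[0,2\sqrt s]$. Otherwise $|E(y)|\ge c\sqrt K$ by
Lemma~\ref{lem:prof}(a),(b), and it holds because $\omega\le Cr^{-1/2}$. By
\eqref{eq:cU} and \eqref{eq:ker1},
\[
 E(y)^2\le C\Big((1+y^2/r)^2\Delta(s,\sqrt r)^2+LV(y)+L^2+\e^2V(y)^2\Big).
\]
So the range $y\le\sqrt s$ contributes to \eqref{eq:transport} at most
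\begin{equation}\label{eq:bulk}
 Cr^{-3/2}\big(\Delta(s,\sqrt r)^2+L^2\big)
 +\frac Cr\int|g'|\,\big(LV+\e^2V^2\big).
\end{equation}

Next consider $y>\sqrt s$, and write $\bar m:=m(s,y)$. If
$|E(y)|\le\bar m/16$, then by Lemma~\ref{lem:prof}(b) every $x$ in the
definition of $\omega(y)$ has $|x-y|\le8\sqrt s\,|E(y)|/\bar m$. Otherwise we
use $\omega\le Cr^{-1/2}$. In either case,
\[
 \omega(y)\le C\sqrt K\,r^{-1}\big(1\wedge|E(y)|/\bar m\big).
\]
Since $r+s=t\asymp K$, we also have
\[
 \sqrt K\,r^{-1}|g'(y)|\le C\sqrt K\,r^{-5/2}e^{-s/4r}\,ye^{-y^2/4K}\le Ck(y).
\]
Now $E(y)=\bar m-(m/N)N(s,y)$, so \eqref{eq:cN} gives
$|E(y)|\le C(\Theta(s,y)+L+\sqrt{L\bar m}+\e\bar m)$. It follows that
$|E|\wedge(E^2/\bar m)\le C(\Theta+L+\e^2m)$. So the range $y>\sqrt s$
contributes at most
\begin{equation}\label{eq:tail}
 C\int_{\sqrt s}^\infty k(y)\Theta(s,y)\,dy+\frac CK\big(L+\e^2m\big).
\end{equation}

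Combining \eqref{eq:eps}--\eqref{eq:tail}, we find
\[
 \cC(s)\le C\Big(\frac{\Delta(s,\sqrt r)^2+L^2}{r^{3/2}}
 +\frac{D(s)^2+Lm(s)}{K\sqrt r}+\frac Lr
 +\int_{\sqrt s}^\infty k(y)\Theta(s,y)\,dy\Big).
\]
Integrate over $s\in[16,t-1]$, using $m(s)\le CK/\sqrt s$ and
Lemma~\ref{lem:det}. This proves \eqref{eq:Q}, and hence \eqref{eq:MG}.

\emph{Step 5: the law of $G_K$.}
The density $u$ solves the heat equation on $x>0$, with $u(s,0)=2$ and initial
datum $K\delta_1$. For $s<t\le t'$, integration by parts gives
\[
 \frac d{ds}\int\Psi_{t-s}\Psi_{t'-s}\,u\,dx=\int4p_{t-s}p_{t'-s}\,u\,dx,
 \qquad
 \frac d{ds}\int\Psi_{t'-s}\,u\,dx=2p_{t'-s}(0).
\]
Integrating both identities over $s\in(0,t)$, we obtain
\[
 \Ex G_K(t)G_K(t')=K\Psi_{t'}(1)\big(1-\Psi_t(1)\big)
 +2\sqrt{2/\pi}\,\big(\sqrt{t'}-\sqrt{t'-t}\big).
\]
The last term is the covariance of the process $H(t)$ obtained by evaluating a
white noise of intensity $(2\pi)^{-1/2}l^{-3/2}ds\,dl$ on the set
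$\{(s,l):0\le s\le t<s+l\}$. Let $\beta$ be a standard Brownian motion
independent of $H$. Then $G_K$ has the law of
$\beta(K\Psi_t(1))-\Psi_t(1)\beta(K)+H(t)$. After extending the probability
space, we may assume that the two agree at the integers in $[K/4,K]$. Define
\[
 K^{1/4}G(t/K):=\beta(2Kp_t(0))+H(t).
\]
This process has covariance \eqref{eq:G}, and a continuous version by
Kolmogorov's criterion. At the integers in question, $G_K(t)-K^{1/4}G(t/K)$
is centered Gaussian with bounded variance, so it is $O(\sqrt L)$ w.h.p.
Together with \eqref{eq:id}, \eqref{eq:MG} and Lemma~\ref{lem:prof}(c), this
completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

The remaining ingredient is the following statement about the last absorption.

\begin{proposition}\label{prop:last}
Under push-the-laggard, w.h.p.\ the integer $T:=\lceil\tau_\star\rceil$ lies
in $[K/4,K]$ and satisfies $D(T)\le CL^{5/2}$.
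\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the coupling of Proposition~\ref{prop:couple}. Since
$CL^{3/2}\sqrt{1+D}-D\le C'L^3$ for all $D\ge0$, w.h.p.
\[
 N(\infty)\le N(t)\le\cX_K(t/K)+CL^3\qquad\text{for all integers }t\in[K/4,K].
\]
By \eqref{eq:G},
\begin{equation}\label{eq:Gincr}
 \Ex(G(t')-G(t))^2=4\sqrt{2/\pi}\,\sqrt{t'-t}+f(t)-f(t'),\qquad t\le t'.
\end{equation}
So by Dudley's bound and Gaussian concentration, w.h.p.\ $\cX_K$ oscillates by
at most $C\sqrt L$ on each subinterval of $[\frac14,1]$ of length $1/K$. This
proves (a). Under push-the-laggard, Propositions~\ref{prop:couple} and
\ref{prop:last} give, w.h.p.,
\begin{equation}\label{eq:lower}
 N(\infty)=N(T)\ge\cX_K(T/K)-CL^3\ge\Xi_K-CL^3,
\end{equation}
which proves (b).
\end{proof}

\subsection{An estimate for Atlas models}
An \emph{Atlas model} is a finite system of Brownian particles on $\bbR$,
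without absorption, in which the lowest particle has drift $1$. We write
$Y_{(1)}\le Y_{(2)}\le\cdots$ for its ranked particles, and use two known
facts.

\begin{lemma}[{\cite[Section 3]{Sa}}]\label{lem:sar}
Let $Y$ and $\widetilde Y$ be Atlas models with $\kappa$ and $P\ge\kappa$
particles. If $Y_{(i)}(0)\ge\widetilde Y_{(i)}(0)$ for all $i\le\kappa$, then
they can be coupled so that these inequalities hold at all times.
\end{lemma}

\begin{lemma}[{\cite[Lemma 7 and Theorem 8]{PP}}]\label{lem:pp}
In an Atlas model with $P$ particles, the center of mass is a Brownian motion
with drift $1/P$ and variance $1/P$ per unit time. The system seen from its
center of mass has a reversible stationary law. Under this law the gaps are
independent and exponential, with rates $2(1-i/P)$, $1\le i<P$.
\end{lemma}

Put $\ell(r):=L^{3/4}r^{1/4}+L$.

\begin{lemma}\label{lem:atlas}
Fix a constant $C_0$. Let $Y$ be an Atlas model with $\kappa$ particles and
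deterministic initial positions, such that $\#\{i:Y_i(0)\le x\}\le2(x-w)_+$
for all $x$.
\begin{enumerate}
\item If $1\le r\le K$, $\kappa\le C_0\sqrt{Lr}$ and $w\ge C_1\ell(r)$ for a
large enough constant $C_1$, then w.h.p.\ $Y_{(1)}>0$ on $[0,r]$.
\item If $\kappa\le C_0\sqrt K$ and $w\ge K^{2/5}/C_0$, then w.h.p.\
$Y_{(1)}>0$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P:=K^2$ in (a) and $P:=\lceil K^{3/4}\rceil$ in (b). Let $\widetilde Y$
be a $P$-particle Atlas model whose centered system $\widehat Y$ is
stationary, and whose lowest particle $W:=\widetilde Y_{(1)}$ starts at $w/2$.
By Bernstein's inequality, w.h.p.\ for all $i\le\kappa$,
\[
 \widetilde Y_{(i)}(0)\le\frac w2+\frac i2+\frac{\kappa^2}P
 +C(\sqrt{L\kappa}+L)\le w+\frac i2\le Y_{(i)}(0).
\]
By Lemma~\ref{lem:sar}, it suffices to show that $W$ stays positive.

We use the forward--backward martingale decomposition of Lyons and Zheng
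\cite{LZ}. Let $\psi$ be smooth with bounded derivatives, and let $\mathcal L$
be the generator of $\widehat Y$. Then
$\mathcal N:=\psi(\widehat Y(t))-\psi(\widehat Y(0))
-\int_0^t\mathcal L\psi(\widehat Y(s))ds$ is the value of a continuous
martingale with quadratic variation at most $t\operatorname{Lip}(\psi)^2$. By
reversibility, the same functional $\mathcal N^*$ of the time-reversed path
has the same law. Since
$\psi(\widehat Y(t))-\psi(\widehat Y(0))=\frac12(\mathcal N-\mathcal N^*)$,
\[
 \Ex e^{\lambda(\psi(\widehat Y(t))-\psi(\widehat Y(0)))}
 \le e^{\lambda^2t\operatorname{Lip}(\psi)^2/2},\qquad\lambda\in\bbR.
\]
By mollification this holds for all Lipschitz $\psi$. We apply it to the mean
$\psi_j$ of the $j$ lowest coordinates, for which
$\operatorname{Lip}(\psi_j)\le j^{-1/2}$.

At any fixed time,
$\psi_j(\widetilde Y)-W=\sum_{i<j}(1-i/j)(\widetilde Y_{(i+1)}-\widetilde Y_{(i)})$
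is a sum of independent exponential variables of mean at most $\frac12$, and
its law does not depend on the time. We apply Bernstein's inequality to it at
times $0$ and $t$. We also use Gaussian tail bounds for the center of mass,
and for the driving Brownian motions during $[t,t+1]$. Altogether, for
$t\ge0$, $1\le j\le P$ and $\theta\ge L$, with probability at least
$1-Ce^{-\theta}$,
\[
 \inf_{[t,t+1]}W\ge\frac w2+\frac tP
 -C\Big(\sqrt{\theta t/j}+\sqrt{\theta j}+\theta\Big).
\]
Take $\theta:=nL+2\log(2+t)$ and a union bound over integers $t$. In (a),
choose $j:=\lceil\sqrt r\rceil$; the right side is then positive for $t\le r$.
In (b), choose $j:=P$. The right side is then at least
$w/2+t/(2P)-C(\sqrt{\theta P}+\theta)$. This is positive for $t\le K^3$
because $K^{3/8}\sqrt L=o(w)$, and for $t>K^3$ because $t/P\ge t^{3/4}/2$.
\end{proof}

\subsection{Estimates on the laggard}
For the rest of this section the strategy is push-the-laggard, so that
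$\pi_s=\delta_{Z(s)}$. We work on the event that \eqref{eq:id}--\eqref{eq:cI}
hold for all integers $t',t,x\in[1,K]$, and that
\begin{equation}\label{eq:mod}
 X_i(t)\ge X_i(s)-C_2\sqrt{L(1\vee(t-s))}
 \qquad\text{for all }i\text{ and }0\le s\le t\le K.
\end{equation}
As the drifts are nonnegative, this event has high probability. On it,
\begin{equation}\label{eq:round}
 Z(s)\le Z(\lceil s\rceil)+C_2\sqrt L,\qquad s\le K.
\end{equation}
Put $s_0:=\lceil K^{4/5}\rceil$ and $z_0:=\lfloor K^{7/50}\rfloor$. Up to time
$s_0$ a rough bound is enough. It is proved by a first-passage argument, as
in the treatment of the absorption phase in \cite{TT}.

\begin{lemma}\label{lem:early}
We have $Z(s)\le2z_0$ for all $s\le s_0$. In particular $D(s_0)\le4z_0$.
\end{lemma}

\begin{proof}
Suppose that $s\le s_0$ is the first integer with $Z(s)>z_0$. By
\eqref{eq:round}, $Z\le z_0+C\sqrt L$ on $[0,s-1]$. So \eqref{eq:ker2} and
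\eqref{eq:ker3} give $\Delta(s,z_0)\le2z_0+C\sqrt L$. Since $U(s,z_0)=0$,
\eqref{eq:cU} then implies $V(s,z_0)\le2z_0+C\sqrt{Lz_0}$. This contradicts
Lemma~\ref{lem:prof}(d). Indeed, if $s\ge z_0^2$ that lemma gives
$V(s,z_0)\ge2z_0+cz_0^2K^{-1/5}$, where $z_0^{3/2}\asymp K^{21/100}$. If
$s<z_0^2$ it gives $V(s,z_0)\ge V(s,\sqrt s)\ge cK/z_0$. The claims now follow
from \eqref{eq:round} and \eqref{eq:ker3}.
\end{proof}

Call an integer $t\in(s_0,K]$ a \emph{loss time} if $N(t)<N(t-1)$. Write
$\widehat Z(s):=Z(s)\wedge K^{2/5}$.

\begin{lemma}\label{lem:Z}
W.h.p.\ the following hold for all integers $s\in[s_0,K]$.
\begin{enumerate}
\item $\widehat Z(s)\le C(D(s)+L)$.
\item If $r\ge1$ and $s+r$ is a loss time, then
$\widehat Z(s)\le C\big(\ell(r)+a(s)Lr\big)$.
\item If $s\ge K/2$ and $Z(s)\ge K^{2/5}$, then no particle is absorbed after
time $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
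Let $z:=\lceil\widehat Z(s)\rceil-1$. We may assume that $z$ exceeds a large
multiple of $L$. We have $U(s,z)=0$, and $V(s,z)\ge cz$ since $z\le\sqrt s$.
So \eqref{eq:cU} gives $\Delta(s,z)\ge cz$. As $\Delta(s,z)\le2D(s)$, this
proves (a). By \eqref{eq:ker1}, $\Delta(s,x)\ge c\Delta(s,z)$ for $x\ge z$.
Thus the empty interval $(0,z]$ forces a shortage of particles at all larger
scales:
\begin{equation}\label{eq:short}
 U(s,x)\le V(s,x)-cz+C\big(\sqrt{LV(s,x)}+L\big)
 \qquad\text{for integers }x\in[z,K].
\end{equation}

To prove (b), let $R:=3C_2\sqrt{Lr}$ and consider the event
\[
 \mathcal A(s,r):=\big\{U(s,x)\le2(x-C_1\ell(r))_+\text{ for all }x\le R\big\},
\]
which depends only on the configuration at time $s$. We claim that w.h.p.,
for all integers $s$ and $1\le r\le K-s$, this event excludes absorptions in
$(s,s+r]$. Call a particle \emph{inner} if it lies in $(0,R]$ at time $s$, and
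\emph{outer} if it lies above $R$. By \eqref{eq:mod}, the outer particles stay
above $2R/3$ until time $s+r$. Let $\sigma\ge s$ be the first time at which a
particle is absorbed or an outer particle is lowest. Up to time $\sigma$ the
inner particles form an Atlas model, and on $\mathcal A(s,r)$ there are at
most $2R$ of them. By the Markov property and Lemma~\ref{lem:atlas}(a),
w.h.p.\ there is then no absorption in $(s,\sigma\wedge(s+r)]$. If
$\sigma<s+r$, then $Z(\sigma)\ge2R/3$, and by \eqref{eq:mod} no particle
reaches $0$ by time $s+r$. This proves the claim.

By \eqref{eq:short} and Lemma~\ref{lem:prof}(c), for real $x\in[z,R]$,
\[
 U(s,x)\le2x-cz+C\big(\sqrt{LR}+a(s)R^2+L\big)
 \le2x-cz+C\big(\ell(r)+a(s)Lr\big).
\]
Also $U(s,x)=0$ for $x\le z$. So if $z$ exceeds a large multiple of
$\ell(r)+a(s)Lr$, then $\mathcal A(s,r)$ occurs and $s+r$ is not a loss time.
This proves (b).

In (c) we have $a(s)=0$, $V(s,x)\le m(s)\le C\sqrt K$ and $N(s)\le C\sqrt K$.
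Since $K^{1/4}\sqrt L=o(z)$, \eqref{eq:short} gives
$U(s,x)\le2(x-cK^{2/5})_+$ for all $x$. From time $s$ until the next
absorption, the living particles form an Atlas model. So (c) follows from the
Markov property and Lemma~\ref{lem:atlas}(b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:last}}
We add the conclusions of Lemma~\ref{lem:Z} to our event; the rest of the
argument is deterministic. Put $F:=m+M=N+D$ and $\Lambda:=K^{1/7}$, and note
that $z_0=o(\Lambda)$.

Let $s_0\le s'\le s\le K/2$ be integers. By \eqref{eq:fprime} and
Lemma~\ref{lem:prof}(c), $m(s')-m(s)\ge ca(s)(s-s')-C$. So \eqref{eq:cI} gives
\begin{equation}\label{eq:Fup}
\begin{split}
 F(s)-F(s')&\le-ca(s)(s-s')+C\sqrt L\,(s-s')^{1/4}+CL\le C(b(s)+L),\\
 &\text{where }b(s):=\min\big(L^{2/3}a(s)^{-1/3},\ \sqrt L\,K^{1/4}\big).
\end{split}
\end{equation}
Suppose that $D\le\Lambda$ at all loss times up to and including $s$. Let $s'$
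be the last of these times, or $s_0$ if there is none. Then $N(s)=N(s')$, so
$D(s)=D(s')+F(s)-F(s')$. By \eqref{eq:Fup}, Lemma~\ref{lem:early} and
Lemma~\ref{lem:Z}(a),
\begin{equation}\label{eq:apriori}
 D(s)+Z(s)\le C(\Lambda+b(s))=o(K^{2/5}).
\end{equation}

We now show by induction that $D(t)\le\Lambda$ at every loss time $t$. Assume
this for the loss times before $t$. Let $s\in(s_0,t)$ be an integer and
$r:=t-s$. We have $Z(s)=\widehat Z(s)$, by \eqref{eq:apriori} if $s\le K/2$
and by Lemma~\ref{lem:Z}(c) otherwise. Observe that
\[
 \min\big(aLr,\ L^{2/3}a^{-1/3}\big)
 \le(aLr)^{1/4}\big(L^{2/3}a^{-1/3}\big)^{3/4}=L^{3/4}r^{1/4}.
\]
Hence Lemma~\ref{lem:Z}(b), combined with \eqref{eq:apriori} when $a(s)>0$,
yields
\[
 Z(s)\le C\ell(r)+C\min\big(a(s)Lr,\Lambda\big).
\]
In $D(t)=\int_0^td_{t-s}(Z(s))ds$, the interval $[t-1,t]$ contributes at most
$C$. On $[0,s_0]$ we use Lemma~\ref{lem:early}, and in between we use
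\eqref{eq:ker1} and \eqref{eq:round}. Since
$\sum_{r\le K}r^{-3/2}\ell(r)^2\le CL^{5/2}$, we get
\begin{equation}\label{eq:Dt}
 D(t)\le CL^{5/2}+\int_0^{s_0}d_{t-s}(2z_0)\,ds
 +C\sum_{1\le r<t-s_0}r^{-3/2}\min\big(a(t-r)Lr,\Lambda\big)^2.
\end{equation}
For any $\alpha>0$ we have
$\sum_{r\ge1}r^{-3/2}\min(\alpha r,\Lambda)^2\le C\alpha^{1/2}\Lambda^{3/2}$.
As $a\le K^{-1/5}$ on $[s_0,K]$,
\[
 D(t)\le CL^{5/2}+4z_0+C\sqrt L\,K^{-1/10}\Lambda^{3/2}=o(\Lambda).
\]
This closes the induction. In particular, \eqref{eq:apriori} holds for all
integers $s\in[s_0,K/2]$, and \eqref{eq:Dt} holds for all loss times.

If the loss time $t$ is at least $K/4$, then \eqref{eq:Dt} gives more. The
integral, together with the terms for which $t-r\le K/8$, is at most
$C\Lambda^2K^{-1/2}=o(1)$. In the other terms $a(t-r)\le CK^{-1/2}$, so their
sum is at most $C\sqrt L\,K^{-1/4}\Lambda^{3/2}=o(1)$. Hence
$D(t)\le CL^{5/2}$.

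It remains to locate the last absorption. Let $t_1:=\lceil K/4\rceil$ and
$t_2:=\lfloor K/2\rfloor$, and recall that $f(\frac14)=f(1)>f(\frac12)$. By
\eqref{eq:cM} and \eqref{eq:apriori},
\[
 N(t_1)-N(t_2)\ge F(t_1)-D(t_1)-F(t_2)\ge c\sqrt K.
\]
So some absorption occurs after time $K/4$. Similarly,
$D(K)=F(K)-N(K)\ge F(K)-F(t_2)\ge c\sqrt K$. By \eqref{eq:ker3} we have
$D(K)\le2\sup_{s\le K}Z(s)$, so by \eqref{eq:round} some integer $s\le K$ has
$Z(s)\ge K^{2/5}$. Lemma~\ref{lem:early} and \eqref{eq:apriori} force
$s>K/2$. By Lemma~\ref{lem:Z}(c), there is no absorption after time $s$. Thus
$T$ is a loss time in $[K/4,K]$, and $D(T)\le CL^{5/2}$.
\qed

\section{Proof of Theorem~\ref{thm:asy}}\label{sect:asy}

We rescale $\cX_K$ around $t=\frac12$. Put
\[
 \lambda:=(2\pi/K)^{1/7},\qquad
 A:=\tfrac2{\sqrt\pi}K^{1/2}\lambda^2=2^{9/7}\pi^{-3/14}K^{3/14},
\]
and for $v$ with $\frac12+\lambda v\in[\frac14,1]$ define
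\[
 \varphi_K(v):=\frac{K^{1/2}}A\big(f(\tfrac12+\lambda v)-f(\tfrac12)\big),
 \qquad
 \cB_K(v):=\frac{K^{1/4}}A\big(G(\tfrac12)-G(\tfrac12+\lambda v)\big).
\]
Then
\begin{equation}\label{eq:decomp}
 \Xi_K=\tfrac4{\sqrt\pi}K^{1/2}+K^{1/4}G(\tfrac12)-A\cM_K,\qquad
 \cM_K:=\max_v\big(\cB_K(v)-\varphi_K(v)\big).
\end{equation}
Since $f'(\frac12)=0$ and $f''(\frac12)=4/\sqrt\pi$, there is an absolute
constant $\alpha$ such that
\begin{equation}\label{eq:phi}
 \varphi_K(v)=v^2+\alpha\lambda v^3+O(\lambda^2v^4),\qquad
 \varphi_K(v)\ge cv^2.
\end{equation}
The choice of $\lambda$ gives $A^2=4\sqrt{2/\pi}\,K^{1/2}\lambda^{1/2}$. So by
\eqref{eq:Gincr}, for $|v|,|v'|\le S$,
\begin{equation}\label{eq:BK}
 \Ex(\cB_K(v)-\cB_K(v'))^2=|v-v'|^{1/2}\big(1+O((\lambda S)^{3/2})\big).
\end{equation}
In particular the left side is always at most $C|v-v'|^{1/2}$. Dudley's bound
and Gaussian concentration, applied on dyadic ranges of $|v|$, now give
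\begin{equation}\label{eq:loc}
 \Ex\cM_K^2\le C,\qquad
 \Pr\Big(\sup_{|v|\ge S}\big(\cB_K(v)-\varphi_K(v)\big)\ge-1\Big)
 \le Ce^{-cS^{7/2}},\quad S\ge1.
\end{equation}
The same bounds hold for $\cB(v)-v^2$.

Part (b) follows from Theorem~\ref{thm:main}(b) and \eqref{eq:decomp}, since
$A=o(K^{1/4})$ and $\Ex G(\frac12)^2=f(\frac12)=4/\sqrt\pi$.

For (c), Theorem~\ref{thm:main}(a) and \eqref{eq:lower} show that w.h.p.\
$\cX_K(T/K)\le\Xi_K+CL^3$. So $v_K:=(T/K-\frac12)/\lambda$ maximizes
$\cB_K-\varphi_K$ up to an error $CL^3/A=o(1)$. By \eqref{eq:loc} the
variables $v_K$ are tight. By \eqref{eq:phi} and \eqref{eq:BK},
$\cB_K-\varphi_K$ converges in law, locally uniformly, to $\cB(v)-v^2$. A
continuous Gaussian process with nondegenerate increments has almost surely at
most one maximizer \cite[Lemma 2.6]{KP}. Hence $v_K$ converges in law to the
maximizer of the limit. As $|T-\tau_\star|\le1$, this proves (c).

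We turn to (a). Since $0\le N(\infty)\le K$ and $\Ex\Xi_K^2\le CK$,
Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:means}
 \Ex\Xi_K-CL^3\le E^{\rm lag}_K\le E^{\rm opt}_K\le\Ex\Xi_K+CL^3.
\end{equation}
Note that $A\lambda^{3/2}$ is a constant. By \eqref{eq:decomp} it therefore
suffices to prove
\begin{equation}\label{eq:EM}
 \Ex\cM_K=\Ex\max_{v\in\bbR}\big(\cB(v)-v^2\big)+O(\lambda^{3/2}L^2).
\end{equation}
By \eqref{eq:loc}, restricting both maxima to $|v|\le L$ changes the
expectations by $O(1/K)$. All maxima below are taken over this interval.

The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that, of two
Gaussian processes with the same mean function, the one with larger increment
variances has the larger expected maximum. By \eqref{eq:BK}, it places
$\Ex\max(\cB_K-\varphi_K)$ between the two numbers
$\Ex\max((1\pm\delta)\cB-\varphi_K)$, where $\delta:=C(\lambda L)^{3/2}$. As
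$\Ex\max|\cB|\le CL^{1/4}$, we deduce from \eqref{eq:phi} that
\[
 \Ex\max(\cB_K-\varphi_K)
 =\Upsilon(\alpha\lambda)+O\big(\lambda^{3/2}L^{7/4}+\lambda^2L^4\big),
 \qquad \Upsilon(\e):=\Ex\max\big(\cB(v)-v^2-\e v^3\big).
\]

It remains to see that the cubic term has no effect at first order. Let $\chi$
be smooth and compactly supported, with $\chi(v)=-v^3$ on $[-1,1]$. By the
spectral representation of $\cB$, the function $L^3\chi(\cdot/L)$ belongs to
the Cameron--Martin space of $\cB$. By self-similarity its norm is
$\nu=CL^{11/4}$. The Cameron--Martin formula gives
\[
 \Upsilon(\e)=\Ex\big[\cM\,e^{\e\zeta-\e^2\nu^2/2}\big],\qquad
 \cM:=\max\big(\cB(v)-v^2\big),
\]
where $\zeta$ is centered Gaussian with variance $\nu^2$. The symmetry
$v\mapsto-v$ shows that $\Upsilon$ is even. So for $|\e|\nu\le1$, by the
Cauchy--Schwarz inequality,
\[
 |\Upsilon(\e)-\Upsilon(0)|
 =\Big|\Ex\big[\cM\,\big(e^{-\e^2\nu^2/2}\cosh(\e\zeta)-1\big)\big]\Big|
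 \le C\e^2\nu^2.
\]
At $\e=\alpha\lambda$ this is $o(\lambda^{3/2})$. This proves \eqref{eq:EM},
and hence (a).
\qed

\section{Proof of Theorem~\ref{thm:regret}}\label{sect:regret}

The upper bound is contained in \eqref{eq:means}. For the strict inequality,
we find two-particle configurations in which it is better to push the higher
particle.

Let $J(x_1,x_2)$ be the expected number of survivors under push-the-laggard,
starting from two particles at $x_1$ and $x_2$. In the open wedge
$\{0<x_1<x_2\}$, the function $J$ is bounded and has the mean value property
for Brownian motion with drift $(1,0)$. So it is smooth there, and
\begin{equation}\label{eq:J}
 \tfrac12(\partial_1^2+\partial_2^2)J+\partial_1J=0.
\end{equation}
A single particle with drift $1$ survives with probability $S(x):=1-e^{-2x}$,
so $J(x_1,x_2)\le S(x_1)+S(x_2)$. Use this bound at time $1$, and apply
It\^o's formula to $S(X_1)+S(X_2)$. With $\sigma$ the first absorption time,
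this gives
\[
 J(x_1,x_2)\le S(x_1)+S(x_2)
 -\Ex\int_0^{1\wedge\sigma}2e^{-2\max(X_1(s),X_2(s))}\,ds.
\]
Take $(x_1,x_2)=(\e/2,3\e/2)$ and $s\in[\e^2,1]$. With probability at least
$c\e^2/s$, both paths $x_i+B_i$ stay positive until time $s$ and are below $1$
at that time. In that case $\sigma>s$ and $\max_iX_i(s)\le2$. Since
$S(x_1)+S(x_2)=S(x_1+x_2)+S(x_1)S(x_2)$, we obtain
\[
 J(\e/2,3\e/2)\le S(2\e)+3\e^2-c\,\e^2\log(1/\e)<S(2\e)
\]
for a small enough $\e$, which we now fix. On the other hand,
$\liminf_{x\downarrow0}J(x,2\e-x)\ge S(2\e)$. Indeed, the absorption time of
the lower particle tends to $0$ in probability, and afterwards the other
particle receives the whole drift. Hence $x\mapsto J(x,2\e-x)$ has a negative
derivative somewhere in $(0,\e/2)$. So $\partial_2J>\partial_1J$ on some open
disc $\mathcal O$ whose closure lies in the wedge.

Now let $K\ge2$, and run push-the-laggard until time $1$. By Girsanov's
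theorem, with positive probability exactly two particles are then alive and
their ranked positions lie in $\mathcal O$. On this event, push the higher
particle until the time $\sigma'$ at which the pair leaves $\mathcal O$, and
then return to push-the-laggard. Off this event, change nothing. By
\eqref{eq:J} and It\^o's formula, the modification increases $\Ex N(\infty)$
by the expectation, on this event, of
$\int_1^{\sigma'}(\partial_2J-\partial_1J)\,ds$ evaluated along the ranked
pair. This is strictly positive, so $E^{\rm opt}_K>E^{\rm lag}_K$.
\qed

\end{document}
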